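\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\kk}{\varkappa}
\newcommand{\U}{\Upsilon}
\newcommand{\ind}{\mathbf 1}

\title{Cumulants and limit laws for permutations\\ in arbitrary trees and split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of occurrences of a fixed permutation along chains of ancestors in a randomly labelled rooted tree. Albert, Holmgren, Johansson and Skerman found the leading term of its cumulants for complete binary trees and split trees. We prove their formula for every rooted tree, with an explicit error term. For patterns of length at least three, this term has exactly the order of the worst variance error among their linear combinations. We also give a necessary and sufficient condition for asymptotic normality on an arbitrary sequence of trees, with a Berry--Esseen bound.

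For split trees with $n$ balls we find the joint limit law of all patterns of length $k$. Their linear combinations fluctuate on exactly $k-1$ scales, from $n(\ln n)^{k-2}$ down to $n$, and we identify the limit on each. We also prove tail bounds for the number of embeddings of a fixed digraph into a split tree.
\end{abstract}

\section{Introduction and statement of results}

We prove three main results on the number of occurrences of a permutation in a randomly labelled tree. The starting point is the theorem of Albert, Holmgren, Johansson and Skerman~\cite{AHJS} on the cumulants of this number in complete binary trees and split trees. Theorem~\ref{thm.cum} extends their formula to all rooted trees and determines the order of its error for the variance. Theorem~\ref{thm.clt} decides for which sequences of trees the count is asymptotically normal. Theorem~\ref{thm.split} gives the limit laws for split trees, which were left open in~\cite{AHJS}. The results for fixed trees come first, and split trees are defined in Section~\ref{sub.split}.

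Throughout, the pattern length $k\ge2$ is fixed. The letter $C$ denotes a positive constant which may change from line to line. It may depend on fixed parameters, such as $k$, the order of a moment or the parameters of a split tree, but never on the tree itself or its size.

\subsection{Patterns in labelled trees}

Let $T$ be a finite tree with root $\rho$. We write $u<v$, and say that $u$ is above $v$, if $u$ is a proper ancestor of $v$. Let $d(v)$ be the depth of $v$ and $T_v$ the subtree rooted at $v$. Let $c(v_1,\dots,v_r)$ be the number of nodes $u$ with $u\le v_i$ for all $i$, so that $c(v)=d(v)+1$. A \emph{$k$-chain} is a set of nodes $u_1<\dots<u_k$. Its \emph{top} is $u_1$ and its \emph{bottom} is $u_k$.

Give the nodes independent labels $U_v$, uniform on $[0,1]$. Their relative order is that of a uniformly random labelling. Write $\pat(t_1,\dots,t_k)\in S_k$ for the relative order of $k$ distinct numbers. For $f:S_k\to[-1,1]$ put
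\[
R(f,T)=\sum_{u_1<\dots<u_k}f\big(\pat(U_{u_1},\dots,U_{u_k})\big).
\]
When $f$ is the indicator of $\alpha=\alpha_1\dots\alpha_k$ we write $R(\alpha,T)$. This is the number of occurrences of $\alpha$.

If $T$ is a path, these are the pattern counts of a random permutation. Janson, Nakamura and Zeilberger~\cite{JNZ} proved their joint asymptotic normality, and Even-Zohar~\cite{EZ} sorted their linear combinations by order of magnitude. For other trees most is known about inversions, the case $k=2$. Panholzer and Seitz~\cite{PS} treated simply generated trees. Cai, Holmgren, Janson, Johansson and Skerman~\cite{CHJJS} wrote the number of inversions as a sum of independent variables. They obtained its exact cumulants, and limit laws for split trees and Galton--Watson trees. That representation is special to $k=2$, and our interest is in $k\ge3$.

Let $\kk_r$ denote the $r$-th cumulant and let $U$ be uniform on $[0,1]$. Define
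\[
\U_r^k(T)=\sum_{v_1,\dots,v_r}c(v_1,\dots,v_r)\prod_{i=1}^r\binom{d(v_i)}{k-2},
\qquad
\phi_a(t)=\frac{t^{a-1}(1-t)^{k-a}}{(a-1)!\,(k-a)!}\quad(1\le a\le k),
\]
and $D_{f,r}=\kk_r\big(\sum_\alpha f(\alpha)\phi_{\alpha_1}(U)\big)$. By the beta integral, $\E\,\phi_{\alpha_1}(U)^\ell$ is the number $a_{k,\ell}(\alpha)$ of~\cite{AHJS}. Hence $D_{\alpha,r}=\kk_r(\phi_{\alpha_1}(U))$ is the constant used there.

\begin{theorem}[Albert et al.~\cite{AHJS}]\label{thm.old}
Fix $\alpha\in S_k$ and $r\ge2$. If $T_n$ is the complete binary tree on $n$ nodes, then
\[
\kk_r(R(\alpha,T_n))=D_{\alpha,r}\U_r^k(T_n)+o\big(\U_r^k(T_n)\big).
\]
For a split tree with $n$ labelled balls, the cumulants given $T_n$ satisfy the same estimate with high probability.
\end{theorem}

\subsection{Arbitrary trees}

Our error term is obtained by multiplying each summand of $\U_r^k$ by the fraction of the ancestors of $v_1$ that are shared with $v_2$:
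\[
\Delta_r^k(T)=\sum_{v_1,\dots,v_r}\frac{c(v_1,v_2)}{c(v_1)}\;c(v_1,\dots,v_r)\prod_{i=1}^r\binom{d(v_i)}{k-2}.
\]

\begin{theorem}\label{thm.cum}
For every rooted tree $T$, every $f:S_k\to[-1,1]$ and every $r\ge2$,
\begin{equation}\label{eq.upper}
\big|\kk_r(R(f,T))-D_{f,r}\U_r^k(T)\big|\le C\Delta_r^k(T).
\end{equation}
If $k\ge3$, then for every rooted tree $T$ we also have
\begin{equation}\label{eq.lower}
\max_f\big|\Var R(f,T)-D_{f,2}\U_2^k(T)\big|\ge C^{-1}\Delta_2^k(T).
\end{equation}
\end{theorem}

Thus, for $k\ge3$, the variance formula of Theorem~\ref{thm.old} holds for all $f$ along a sequence of trees if and only if $\Delta_2^k=o(\U_2^k)$. In the complete binary tree, two random nodes have $c(v_1,v_2)>h$ with probability at most $2^{-h}$, and all but $O(\sqrt n)$ nodes have depth at least half the height. So $\Delta_r^k/\U_r^k=\Theta(1/\ln n)$, and we recover Theorem~\ref{thm.old} for this tree with a rate.

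The next theorem applies whether or not $\Delta_2^k$ is small. Let $w_j(u)$ be the number of $k$-chains whose $j$-th node from the top is $u$. Put $w=w_1$ and
\[
\Gamma_r=\sum_u w(u)^r,\qquad \Lambda=\Lambda(T)=\Gamma_2/w(\rho)^2 .
\]
Up to a constant factor, $\Lambda$ is the expected number of common ancestors of the bottoms of two random $k$-chains through the root (Remark~\ref{rem.lambda}).

\begin{theorem}\label{thm.clt}
Let $\alpha\in S_k$ and let $T$ be any rooted tree of height at least $k-1$. Put $\sigma^2=\Var R(\alpha,T)$ and $R^*(T)=(R(\alpha,T)-\E R(\alpha,T))/\sigma$, and let $\mathcal N$ be standard normal.
\begin{enumerate}
\item[(i)] We have $C^{-1}\Gamma_2\le\sigma^2\le C\Gamma_2$ and
\[
\sigma^2=\big(1+O(\Lambda^{-1/2})\big)\sum_u\Var\Big(\sum_{j=1}^k w_j(u)\phi_{\alpha_j}(U)\Big).
\]
\item[(ii)] $\sup_t|\pr(R^*(T)\le t)-\pr(\mathcal N\le t)|\le C\Lambda^{-1/2}$.
\item[(iii)] For any sequence $T_n$ of such trees, $R^*(T_n)$ converges in distribution to $\mathcal N$ if and only if $\Lambda(T_n)\to\infty$.
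\end{enumerate}
\end{theorem}

In particular, on a given sequence of trees either all patterns of length $k$ are asymptotically normal or none is. As an application we extend to all patterns the limit law for inversions in Galton--Watson trees, proved in~\cite{CHJJS} under an exponential moment assumption.

\begin{cor}\label{cor.gw}
Let $T_n$ be a Galton--Watson tree conditioned to have $n$ nodes, with an aperiodic offspring law of mean $1$ and variance $\varsigma^2\in(0,\infty)$. Let $\mathbf h$ be $2/\varsigma$ times a standard Brownian excursion, independent of $\mathcal N$. For $1\le i,j<k$ put
\[
q_i(x,y)=\frac{x^{i-1}(y-x)^{k-1-i}}{(i-1)!\,(k-1-i)!},\qquad
I_{ij}=\int_0^1\!\!\int_0^1\!\!\int_0^{m(t,t')}q_i(x,\mathbf h_t)\,q_j(x,\mathbf h_{t'})\,dx\,dt\,dt',
\]
where $m(t,t')$ is the minimum of $\mathbf h$ between $t$ and $t'$. Then
\[
\frac{R(\alpha,T_n)-\E[R(\alpha,T_n)\mid T_n]}{n^{k/2+1/4}}\xrightarrow{\ d\ }\sqrt{\eta_\alpha}\,\mathcal N,
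\qquad
\eta_\alpha=\sum_{i,j<k}\Cov\big(\phi_{\alpha_i}(U),\phi_{\alpha_j}(U)\big)I_{ij},
\]
and $\eta_\alpha>0$ almost surely.
\end{cor}

\subsection{Split trees}\label{sub.split}

We use the model of Devroye~\cite{Dev} under the assumptions of~\cite{AHJS}. Fix integers $b\ge2$, $1\le s_0\le s$ and $s_1$ with $0\le bs_1\le s+1-s_0$. Fix also a random probability vector $\mathcal V=(V_1,\dots,V_b)$ with $\pr(\max_iV_i=1)<1$. Each node $u$ of the infinite $b$-ary tree $\mathcal U$ carries an independent copy $\mathcal V_u$ of $\mathcal V$.

The root receives $n_\rho=n$ balls. A node that receives $n_u\le s$ balls keeps them all. A node that receives $n_u>s$ balls is \emph{internal}: it keeps $s_0$ of them, and its children receive
\[
\mathrm{Mult}(n_u-s_0-bs_1,\mathcal V_u)+(s_1,\dots,s_1)
\]
balls. The nodes with $n_u>0$ form the split tree $T_n$.

Write $|u|$ for the depth of a node and $|x|$ for the depth of the node holding a ball $x$. For balls, $x<y$ means that the node of $x$ is a proper ancestor of the node of $y$. It is the balls that are labelled, and we read $R$, $\U_r^k$, $w_j$ and $\Gamma_r$ in this partial order. Thus $c(x_1,\dots,x_r)$ counts balls, and $d(x)=s_0|x|$ is the number of balls above $x$.

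We use the same split vectors and labels for all $n$. To do so, give each node of $\mathcal U$ a list of $s$ slots with independent uniform labels, and let the balls kept at a node fill its first slots. Let $P_u$ be the product of the split vector entries along the path from $\rho$ to $u$, and put $P_x=P_u$ for a slot $x$ of $u$. Set
\[
\mu=-\sum_i\E[V_i\ln V_i]>0,\qquad \lambda=\mu^{-1}\ln n,\qquad
a_{n,j}=\frac{n\,(s_0\lambda)^{k-1-j}}{(k-1-j)!}\quad(1\le j<k).
\]

The \emph{order} of a non-constant $f$ is the least $j$ such that the sum of $f(\alpha)$ over all $\alpha$ with a given prefix $\alpha_1\dots\alpha_j$ depends on that prefix. It lies between $1$ and $k-1$, and a single pattern has order $1$. Let
\[
F_i(t_1,\dots,t_i)=\E f\big(\pat(t_1,\dots,t_i,U_{i+1},\dots,U_k)\big),\qquad G_i=F_i-F_{i-1},
\]
where $U_1,\dots,U_k$ are independent and uniform. For $f$ of order $j$ define
\[
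Y_f=\sum_{x_1<\dots<x_j}P_{x_j}G_j(U_{x_1},\dots,U_{x_j}),
\qquad
\Psi=\sum_{u\in\mathcal U}P_u\Big(1+\frac1\mu\sum_iV_{u,i}\ln V_{u,i}\Big).
\]
In $Y_f$ the $x_i$ range over the first $s_0$ slots of the nodes of $\mathcal U$. Both series are summed by increasing depth of $x_j$, respectively $u$, and we shall see that they converge.

\begin{theorem}\label{thm.split}
For every $p<\infty$ the following hold, with convergence in $L^p$ as $n\to\infty$.
\begin{enumerate}
\item[(i)] For $r\ge2$ we have $\U_r^k(T_n)/a_{n,1}^r\to s_0\sum_{u\in\mathcal U}P_u^r$, and for every $f$
\[
\big\|\kk_r(R(f,T_n)\mid T_n)-D_{f,r}\U_r^k(T_n)\big\|_p\le C a_{n,1}^r/\ln n .
\]
\item[(ii)] If $f$ has order $j$, then $\Var Y_f>0$ and
\[
\big(R(f,T_n)-\E[R(f,T_n)\mid T_n]\big)/a_{n,j}\to Y_f .
\]
\item[(iii)] For every $\alpha\in S_k$,
\[
\big(R(\alpha,T_n)-\E R(\alpha,T_n)\big)/a_{n,1}\to Y_\alpha+\frac{s_0}{k!}\Psi .
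\]
\end{enumerate}
\end{theorem}

All these limits hold jointly, since they hold on one probability space. Part~(i) gives Theorem~\ref{thm.old} for split trees with an error $O(\U_r^k/\ln n)$ in probability. It also gives the distribution of $\U_r^k(T_n)$, which is asked for in~\cite{AHJS}. Splitting at the root shows that the limit $X$ in~(iii) satisfies
\[
X\overset d=\sum_{i=1}^bV_iX^{(i)}+\sum_{i=1}^{s_0}\phi_{\alpha_1}(U_i)+\frac{s_0}{k!\,\mu}\sum_{i=1}^bV_i\ln V_i ,
\]
where $\mathcal V$, the $U_i$ and the copies $X^{(i)}$ of $X$ are independent. For $\alpha=21$ this is the equation of~\cite[Theorem~1.12]{CHJJS}.

\begin{rem}
Theorem~\ref{thm.old} sees only the first entry of a pattern, whereas part~(ii) sees all of it. If $\alpha$ and $\alpha'$ first differ in position $j$, then $R(\alpha,T_n)-R(\alpha',T_n)$ has order of magnitude $n(\ln n)^{k-1-j}$. For example,
\[
\frac{R(123,T_n)-R(132,T_n)}{n}\to\sum_{x<y}P_y\,\ind[U_x<U_y]\,(1+U_x-2U_y).
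\]
This is an analogue for split trees of the hierarchy found by Even-Zohar~\cite{EZ} for paths, with different scales and subspaces.
\end{rem}

\subsection{Embeddings of small digraphs}

As in~\cite{AHJS}, we expand the $r$-th cumulant over $r$-tuples of $k$-chains, that is, over embeddings of digraphs glued from $r$ directed paths. A tuple $(K_1,\dots,K_r)$ is \emph{connected} if its intersection graph is connected. It is a \emph{star} if the chains have the same top and are otherwise disjoint. In~\cite{AHJS} stars are shown to dominate by computing the growth rate of each embedding count. We compare the counts by injections instead, which needs no information on the shape of the tree.

\begin{theorem}\label{thm.embed}
Let $T$ be any rooted tree and let $r\ge2$.
\begin{enumerate}
\item[(i)] Let $\tau$ be a tree on $\{1,\dots,r\}$. At most $rk^{r-1}\Gamma_r$ tuples of $k$-chains have $K_i\cap K_j\ne\emptyset$ for every edge $ij$ of $\tau$.
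\item[(ii)] At most $C\Delta_r^k(T)$ connected tuples are not stars. The number of stars differs from $\U_r^k(T)$ by at most $C\Delta_r^k(T)$.
\end{enumerate}
\end{theorem}

For a fixed acyclic digraph $H$, let $[H]_{T_n}$ count the injections from its vertices to the balls of a split tree that send the tail of each edge above its head. Let $A_0$ be the set of sinks, and $A_1$ the set of other vertices from which exactly one sink can be reached. It is shown in~\cite{AHJS} that $\E[H]_{T_n}$ has order $n^{|A_0|}(\ln n)^{|A_1|}$, and tail bounds are posed there as an open question. We obtain the following bound on the upper tail.

\begin{theorem}\label{thm.tail}
Suppose that $H$ has $m\ge1$ vertices which are not sinks. Then for all $n\ge2$ and $t>0$,
\[
\pr\big([H]_{T_n}>t\,n^{|A_0|}(\ln n)^{|A_1|}\big)\le C\exp(-t^{1/m}/C).
\]
\end{theorem}

\section{Embeddings of small digraphs into arbitrary trees}

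In this section we prove Theorem~\ref{thm.embed}, and one further inequality which is behind all our lower bounds. Chain means $k$-chain, and we drop $T$ and $k$ from $\U_r^k(T)$ and $\Delta_r^k(T)$.

\begin{lem}\label{lem.inject}
If $u\le v$, then at most $w(u)$ chains in $T_u$ contain $v$. Moreover $\sum_{d(v)=h}w(v)\le w(\rho)$ for every $h$.
\end{lem}

\begin{proof}
Let $K\subseteq T_u$ be a chain containing $v$. Map it to itself if $u\in K$, and to $(K\setminus\{v\})\cup\{u\}$ otherwise. The image has top $u$, and it contains $v$ exactly in the first case. So the map is injective.

For the second claim, take a chain whose top has depth $h$ and replace its top by $\rho$. The old top can be recovered as the ancestor of the bottom at depth $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.embed}(i)]
In a connected tuple, let $u$ be a node of least depth in the union of the chains. Any of the chains that meets $T_u$ has its top in $T_u$. By connectivity they all lie in $T_u$. We call $u$ the \emph{apex} of the tuple.

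Choose the apex $u$ and an index $i$ with $u\in K_i$. There are $w(u)$ choices for $K_i$. Now choose the other chains one by one along $\tau$. Each must meet a given chain inside $T_u$, so by Lemma~\ref{lem.inject} there are at most $kw(u)$ choices for it.
\end{proof}

Let $W(v)=\sum_jw_j(v)$ be the number of chains containing $v$. Lemma~\ref{lem.inject} and the case $r=2$ of what we have just proved give
\begin{equation}\label{eq.W}
W(v)\le w(\rho),\qquad \sum_vW(v)^2=\sum_{K,K'}|K\cap K'|\le2k^2\Gamma_2 .
\end{equation}

\begin{rem}\label{rem.lambda}
For $u\ne\rho$, the number of chains through $\rho$ with bottom in $T_u$ is $\sum_{y\ge u}\binom{d(y)-1}{k-2}$, which lies between $w(u)$ and $W(u)$. So if $y,y'$ are the bottoms of two independent uniformly random chains through $\rho$, then $\Lambda\le\E\,c(y,y')\le2k^2\Lambda$ by~\eqref{eq.W}.
\end{rem}

Put $\beta(y)=\binom{d(y)}{k-2}$ and
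\[
Z(u)=\sum_{y\ge u}\beta(y),\qquad
Z'(u)=\sum_{y\ge u}\frac{c(u)}{c(y)}\beta(y),\qquad
\delta(u)=\sum_{y_1,y_2\ge u}\frac{c(y_1,y_2)}{c(y_1)}\beta(y_1)\beta(y_2).
\]
Summing first over the common ancestor $u$ gives $\U_r=\sum_uZ(u)^r$ and $\Delta_r=\sum_uZ(u)^{r-2}\delta(u)$. Also $Z(u)Z'(u)\le\delta(u)$.

\begin{lem}\label{lem.gamma}
We have $w\le Z$ and $0\le\U_r-\Gamma_r\le C\Delta_r$. If $k\ge3$, then $\U_2-\Gamma_2\ge\Delta_2/2$.
\end{lem}

\begin{proof}
Let $y>u$. The chains with top $u$ and bottom $y$ correspond to those $(k-2)$-subsets of the $d(y)$ proper ancestors of $y$ which avoid the highest $c(u)$. The proportion of subsets which fail to avoid them is at most $(k-2)c(u)/d(y)\le2kc(u)/c(y)$. If $k\ge3$, it is at least $c(u)/c(y)$. The term $y=u$ contributes $\beta(u)$ to both $Z(u)-w(u)$ and $Z'(u)$. Hence
\[
0\le Z-w\le2kZ',\qquad\text{and}\qquad Z-w\ge Z'\quad\text{if }k\ge3 .
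\]
The first inequality gives $Z^r-w^r\le rZ^{r-1}(Z-w)\le2krZ^{r-2}\delta$, and we sum over $u$. The second gives
\[
\U_2-\Gamma_2\ge\sum_uZ(u)Z'(u)=\sum_{y_1,y_2}\frac{\beta(y_1)\beta(y_2)}{c(y_1)}\binom{c(y_1,y_2)+1}{2}\ge\frac{\Delta_2}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.embed}(ii)]
Call a pair $(K_1,K_2)$ of chains in $T_u$ \emph{$u$-tangled} if $u\in K_1$ and the two chains share a node $v\ne u$. We claim that there are at most $4k\delta(u)$ such pairs.

Choose one such $v$, and let $K_2'$ be the image of $K_2$ under the injection of Lemma~\ref{lem.inject}. The triple $(K_1,v,K_2')$ determines the pair. Both $K_1$ and $K_2'$ have top $u$. Let $y_1,y_2>u$ be their bottoms. Since $y_2\in K_2$, the node $v$ is comparable with $y_2$. We count the triples with given $y_1,y_2$.

If $y_1$ and $y_2$ are comparable, there are at most $k\beta(y_1)\beta(y_2)$ triples, and $c(y_1,y_2)=\min_ic(y_i)$. If they are incomparable, then $v$ is a common ancestor of both, and is neither the top nor the bottom of $K_1$. In this case $k\ge3$, and the number of triples is at most
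\[
c(y_1,y_2)\binom{d(y_1)-1}{k-3}\beta(y_2)\le2k\,\frac{c(y_1,y_2)}{c(y_1)}\beta(y_1)\beta(y_2).
\]
In both cases the count is at most $2k\beta(y_1)\beta(y_2)c(y_1,y_2)\big(1/c(y_1)+1/c(y_2)\big)$. Summing over $y_1,y_2$ proves the claim.

A connected tuple with apex $u$ that is not a star contains a $u$-tangled pair. If all its chains contain $u$, this is the definition of a star. Otherwise some chain containing $u$ meets one that does not. Once the pair is chosen, the other $r-2$ chains can be ordered so that each meets an earlier one. By Lemma~\ref{lem.inject} each then has at most $rkw(u)$ choices. So the number of these tuples is at most $C\sum_u\delta(u)w(u)^{r-2}\le C\Delta_r$.

Finally, $\Gamma_r$ counts the tuples with a common top, and these are all connected. So the number of stars is $\Gamma_r+O(\Delta_r)$, and Lemma~\ref{lem.gamma} completes the proof.
\end{proof}

The last lemma of this section says that $w_{k-1}$ and $w_k$ cannot nearly cancel throughout a tree.

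\begin{lem}\label{lem.cancel}
For every rooted tree, $\sum_uw_k(u)^2\le C\sum_u\big(w_{k-1}(u)-w_k(u)\big)^2$.
\end{lem}

\begin{proof}
Only nodes with $d(u)\ge k-1$ contribute to the left side, so we consider only these. With $\ell(u)=(d(u)-k+2)/(k-1)>0$ we have
\[
w_k(u)=\binom{d(u)}{k-1}=\beta(u)\ell(u),\qquad w_{k-1}(u)=\beta(u)(|T_u|-1).
\]
Call $u$ \emph{balanced} if $\ell(u)/2\le|T_u|-1\le2\ell(u)$. At an unbalanced node $|w_{k-1}-w_k|\ge w_k/2$. So it suffices to bound the sum of $w_k^2$ over balanced nodes by $C$ times its sum over unbalanced nodes.

Let $u$ be a balanced node with no balanced node above it, and put $m=\lceil\ell(u)/2\rceil$. Then $m\le|T_u|\le5m$. Every $y\in T_u$ has $d(u)\le d(y)\le3d(u)$, so $w_k(u)\le w_k(y)\le Cw_k(u)$. The first $m$ nodes $y$ of $T_u$ in post-order satisfy $|T_y|-1\le m-1<\ell(u)/2\le\ell(y)/2$, so they are unbalanced. The required bound therefore holds within $T_u$. These subtrees are disjoint and contain all balanced nodes.
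\end{proof}

\section{Embeddings of small digraphs into split trees}

Here we prove Theorem~\ref{thm.tail} and collect the estimates on split trees needed later. Let $n\ge2$ and let $y,y'$ be independent uniformly random balls of $T_n$. Let $c^*=c^*(y,y')$ be the number of nodes $u$ whose subtree contains both. The first lemma is a variant of~\cite[Lemma~3.4]{AHJS}.

\begin{lem}\label{lem.theta}
There is $\theta<1$ such that $\E\sum_{|u|=h}n_u^2\le\theta^hn^2$ for all $n,h$. Consequently $\pr(c^*>h)\le\theta^h$ and $\pr(|y|\ge h)\le n\theta^h$. In particular $\|c^*\|_p\le Cp$ and $\||y|\|_p\le Cp\ln n$ for $p\ge1$, with $C$ independent of $p$.
\end{lem}

\begin{proof}
Suppose that a node receives $m>s$ balls and its children receive $n_1,\dots,n_b$. The ratio $m^{-2}\E\sum_in_i^2$ is less than $1$ for each $m$, because $s_0\ge1$. It tends to $\E\sum_iV_i^2<1$ as $m\to\infty$. Let $\theta$ be its supremum and use induction on $h$. The other claims follow because, given $T_n$, the events $c^*>h$ and $|y|\ge h$ have probabilities $\sum_{|u|=h}(n_u/n)^2$ and $\sum_{|u|=h}n_u/n$.
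\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tail}]
Place the sinks first, at balls $y_1,\dots,y_{|A_0|}$. A vertex of $A_1$ above the $i$-th sink then has at most $s_0|y_i|$ possible images. Each remaining vertex is above two distinct sinks $i,i'$, and has at most $s_0c^*(y_i,y_{i'})$ possible images. So $[H]_{T_n}$ is at most $s_0^mn^{|A_0|}$ times the average, over independent uniform $y_i$, of a product of $m$ such factors. The inequalities of Jensen and H\"older give
\[
\|[H]_{T_n}\|_p\le s_0^mn^{|A_0|}\,\||y|\|_{mp}^{|A_1|}\,\|c^*\|_{mp}^{m-|A_1|}\le(C_0p)^mn^{|A_0|}(\ln n)^{|A_1|},
\]
with $C_0$ independent of $p$. Apply Markov's inequality with $p=t^{1/m}/(eC_0)$ when this is at least $1$. For smaller $t$ the claim is trivial.
\end{proof}

\begin{lem}\label{lem.square}
Fix integers $i,j\ge0$ and $p\ge2$. For all $h\ge0$, with the sums taken over balls,
\[
\bigg\|\Big(\sum_{|x|\ge h}(|x|+1)^{2i}\Big(\sum_{z\ge x}(|z|+1)^j\Big)^2\Big)^{1/2}\bigg\|_p\le C\theta^{h/(2p)}n\lambda^j .
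\]
\end{lem}

\begin{proof}
Expand the square as a sum over pairs $z,z'$. At most $sc^*(z,z')$ balls $x$ satisfy $x\le z$ and $x\le z'$, and each has $|x|+1\le c^*(z,z')$. So the outer sum is at most
\[
sn^2\,\E\big[\ind[c^*>h]\,(c^*)^{2i+1}(|y|+1)^j(|y'|+1)^j\;\big|\;T_n\big].
\]
By Jensen, H\"older and Lemma~\ref{lem.theta}, its $L^{p/2}$ norm is at most $C\theta^{h/p}n^2\lambda^{2j}$.
\end{proof}

Estimates of the following kind go back to Devroye~\cite{Dev} and Holmgren~\cite{Hol}. We include a proof in order to have all moments, for all values of the parameters.

\begin{lem}\label{lem.depth}
For every $p$ we have $\||y|-\lambda\|_p\le C\sqrt\lambda$. Moreover $\E(|y|-\lambda)^2=\zeta\lambda+o(\lambda)$ for a constant $\zeta\ge0$.
\end{lem}

\begin{proof}
For $0\le t\le|y|$ let $m_t=n_u$, where $u$ is the node of depth $t$ on the path to $y$. Put $m_{|y|+1}=1$ and $\xi_t=\ln(m_t/m_{t+1})$, so that $\sum_{t\le|y|}\xi_t=\ln n$.

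Condition on $t\le|y|$ and on $m_0,\dots,m_t$, with $m_t=m$. Then $y$ is a uniform ball in a copy of $T_m$. Divide its balls into at most $b+s$ parts: one for each child of its root, and a singleton for each ball kept at its root. Then $m_{t+1}$ is the size of the part containing $y$. Hence $\xi_t>z$ has conditional probability at most $(b+s)e^{-z}$, and all conditional moments of $\xi_t$ are bounded.

Let $\mu_m$ and $\nu_m$ be the conditional mean and variance of $\xi_t$. For $m>s$, in the notation of the proof of Lemma~\ref{lem.theta},
\[
\mu_m=-\sum_i\E\Big[\frac{n_i}m\ln\frac{n_i}m\Big]+\frac{s_0\ln m}m .
\]
We have $\E|n_i/m-V_i|\le Cm^{-1/2}$, and $z\ln z$ is H\"older continuous with exponent $1/2$ on $[0,1]$. So $|\mu_m-\mu|\le Cm^{-1/4}$. In the same way $\nu_m$ tends to a limit $\nu$.

Let $J_i$ be the number of $t\le|y|$ with $2^i\le m_t<2^{i+1}$. In $T_m$, Lemma~\ref{lem.theta} gives $\E[m_h;\,|y|\ge h]\le\theta^hm$. We apply this from the first time counted by $J_i$, and Markov's inequality gives $\pr(J_i>h)\le2\theta^h$. Thus $\|J_i\|_p\le C$. Now write
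\[
\ln n-\mu(|y|+1)=M+\sum_{t\le|y|}(\mu_{m_t}-\mu),\qquad M=\sum_{t\le|y|}(\xi_t-\mu_{m_t}).
\]
The sum of the $\mu_{m_t}-\mu$ has $L^p$ norm at most $C\sum_i2^{-i/4}\le C$. The terms of $M$ are martingale differences. For $p\ge2$, the inequalities of Burkholder and Minkowski give
\[
\|M\|_p^2\le C\sum_t\pr(|y|\ge t)^{2/p}\le C\sum_t\min(1,n\theta^t)^{2/p}\le C\lambda .
\]
This proves the first claim, and also $\E|y|=\lambda+O(1)$. Finally $\E M^2=\E\sum_{t\le|y|}\nu_{m_t}=\nu\lambda+o(\lambda)$, because $\nu_m\to\nu$ and $\E J_i\le C$. The second claim follows with $\zeta=\nu/\mu^2$.
\end{proof}

\section{Labelling chains}

In this section the tree is fixed and $R=R(f,T)$. We describe two decompositions of $R$. The first reveals the labels of each chain from the top down. It applies both to the nodes of a tree and to the balls of a split tree.

Let $N_i(x)$ be the number of $i$-chains strictly below $x$, with $N_0=1$. Since $f\circ\pat=F_0+G_1+\dots+G_k$, we have
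\begin{equation}\label{eq.M}
R-\E R=\sum_{i=1}^kM_i,\qquad M_i=\sum_{x_1<\dots<x_i}N_{k-i}(x_i)\,G_i(U_{x_1},\dots,U_{x_i}).
\end{equation}

\begin{lem}\label{lem.mart}
Let $M_i(B)$ be the part of $M_i$ with $x_i$ in a given set $B$. Then $\|M_i(B)\|_p\le C\big(\sum_{x\in B}w_i(x)^2\big)^{1/2}$.
\end{lem}

\begin{proof}
Reveal the labels in order of depth. The function $G_i$ integrates to zero in its last variable and $|G_i|\le2$. So the terms with $x_i=x$ add up to a martingale difference of absolute value at most $2w_i(x)$. Now apply the Azuma--Hoeffding inequality.
\end{proof}

\begin{lem}\label{lem.order}
If $f$ has order $j$, then almost everywhere $G_i=0$ for $i<j$. The function $G_j$ is a polynomial on each region where the order of its arguments is fixed, and one of these polynomials is non-zero.
\end{lem}

\begin{proof}
Let distinct points $t_1,\dots,t_i$ cut $[0,1]$ into intervals of lengths $z_0,\dots,z_i$. Let the values $\alpha_1,\dots,\alpha_i$ cut $\{1,\dots,k\}$ into gaps of sizes $m_0,\dots,m_i$. Then
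\begin{equation}\label{eq.gaps}
\pr\big(\pat(t_1,\dots,t_i,U_{i+1},\dots,U_k)=\alpha\big)=\ind\big[\pat(t_1,\dots,t_i)=\pat(\alpha_1,\dots,\alpha_i)\big]\prod_{l=0}^i\frac{z_l^{m_l}}{m_l!}.
\end{equation}
This depends only on the prefix $\alpha_1\dots\alpha_i$. The prefix is determined by its pattern and $(m_0,\dots,m_i)$, and the monomials of degree $k-i$ in $z_0,\dots,z_i$ are linearly independent on the simplex $\sum_l z_l=1$. So $F_i$ is an injective linear function of the sums of $f$ over prefixes of length $i$. Constant $f$ gives equal sums and constant $F_i$. Hence $F_i$ is constant if and only if these sums are all equal, that is, if and only if $i<j$.
\end{proof}

The second decomposition is Hoeffding's~\cite{Hoe}, which was used for paths in~\cite{JNZ}. We need it only for node labellings. It writes $R=\sum_SR_S$, where $R_S$ is the orthogonal projection of $R$ onto the functions of $(U_v)_{v\in S}$ that integrate to zero in each variable. The terms are orthogonal.

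Given that the $j$-th label of a chain is $t$, its pattern is $\alpha$ with probability $\phi_{\alpha_j}(t)$, by the count in~\eqref{eq.gaps}. Therefore $R_{\{u\}}=g_u(U_u)$, where
\begin{equation}\label{eq.g}
g_u(t)=\sum_\alpha f(\alpha)\sum_{j=1}^kw_j(u)\Big(\phi_{\alpha_j}(t)-\frac1{k!}\Big).
\end{equation}
Write $\|g_u\|^2=\E\,g_u(U)^2$. The term $M_1$ in~\eqref{eq.M} is a sum of functions of single labels, so it has no components with $|S|\ge2$. Lemma~\ref{lem.mart} thus gives
\begin{equation}\label{eq.higher}
0\le\Var R-\sum_u\|g_u\|^2\le C\sum_{i\ge2}\sum_uw_i(u)^2 .
\end{equation}
We also need a bound which improves with depth.

\begin{lem}\label{lem.hoef}
For $h\ge0$,
\[
\Big\|R-\E[R\mid U_v:d(v)<h]-\sum_{d(u)\ge h}g_u(U_u)\Big\|_2^2\le C\sum_{d(v)\ge\max(h,1)}\frac{W(v)^2}{d(v)} .
\]
\end{lem}

\begin{proof}
Let $W(S)$ be the number of $k$-chains containing $S$. Only these contribute to $R_S$, so $\|R_S\|_2\le W(S)$. The left side is the sum of $\|R_S\|_2^2$ over totally ordered sets $S$ with $|S|\ge2$ whose bottom $v$ has $d(v)\ge h$.

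Fix $v$. The number $W(\{u,v\})$ is the same for all $u<v$, and the sum of these $d(v)$ numbers is at most $kW(v)$. So each such $S$ has $W(S)\le kW(v)/d(v)$. Since $\sum_{S\ni v}W(S)\le2^kW(v)$, the lemma follows.
\end{proof}

\section{Cumulants}

\begin{proof}[Proof of Theorem~\ref{thm.cum}]
For a chain $K$ let $X_K$ be its term in $R=R(f,T)$. Joint cumulants are multilinear, and vanish when the variables split into two independent families. So, as in~\cite{AHJS},
\begin{equation}\label{eq.expand}
\kk_r(R)=\sum_{(K_1,\dots,K_r)\text{ connected}}\kk(X_{K_1},\dots,X_{K_r}).
\end{equation}
Each term is a fixed polynomial in the moments $\E\prod_{i\in I}X_{K_i}$, and so is bounded by $C$. For a star with top $u$, the $X_{K_i}$ are independent given $U_u$, with conditional mean $F_1(U_u)$. Then $\E\prod_{i\in I}X_{K_i}=\E F_1(U)^{|I|}$, and the term equals $\kk_r(F_1(U))=D_{f,r}$. Theorem~\ref{thm.embed}(ii) now gives~\eqref{eq.upper}.

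Let $k\ge3$, and denote the left side of~\eqref{eq.lower} by $\varepsilon$. For $2\le j<k$, let $f$ be $1$ on the identity, $-1$ on the transposition of $j$ and $k$, and $0$ elsewhere. Then $D_{f,2}=0$, so $\Var R\le\varepsilon$. By~\eqref{eq.g} we have $g_u=(w_j(u)-w_k(u))(\phi_j-\phi_k)$, and hence $\sum_u(w_j(u)-w_k(u))^2\le C\varepsilon$. This includes $j=k-1$, so Lemma~\ref{lem.cancel} gives
\begin{equation}\label{eq.small}
\sum_{i\ge2}\sum_uw_i(u)^2\le C\varepsilon .
\end{equation}

Now take $f(\alpha)=\ind[\alpha_1=1]$. Given that the first label of a chain is $t$, this has mean $(1-t)^{k-1}$. Given that any other label is $t$, it has mean $(1-(1-t)^{k-1})/(k-1)$. So with $\bar w=(w_2+\dots+w_k)/(k-1)$ and $D=D_{f,2}=\Var\big((1-U)^{k-1}\big)>0$,
\[
\|g_u\|^2=D\,(w(u)-\bar w(u))^2\le Dw(u)^2+D\bar w(u)^2 .
\]
By~\eqref{eq.higher} and~\eqref{eq.small}, $\Var R\le D\Gamma_2+C\varepsilon$. On the other hand $\Var R\ge D\U_2-\varepsilon$ by the definition of $\varepsilon$. Thus $\U_2-\Gamma_2\le C\varepsilon$, and Lemma~\ref{lem.gamma} gives~\eqref{eq.lower}.
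\end{proof}

\section{Normal limits}

In this section $R=R(\alpha,T)$. We use the following two results; see also the survey~\cite{DJS}.

\begin{enumerate}
\item[(a)] (F\'eray, M\'eliot and Nikeghbali~\cite[Section~9.3]{FMN}.) Let $|X_1|,\dots,|X_r|\le1$. Let $G$ be a graph on $\{1,\dots,r\}$ such that any two disjoint vertex sets with no edge between them index independent families. Then $|\kk(X_1,\dots,X_r)|$ is at most $2^{r-1}$ times the number of spanning trees of $G$.
\item[(b)] (Saulis and Statulevi\v cius~\cite[Corollary~2.1]{SS}.) Suppose that $\E X=0$, $\Var X=1$ and $|\kk_r(X)|\le r!\,\varepsilon^{r-2}$ for all $r\ge3$. Then $\sup_t|\pr(X\le t)-\pr(\mathcal N\le t)|$ is at most an absolute constant times $\varepsilon$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm.clt}]
(i) The variance is at most the number of intersecting pairs of chains, which is at most $2k\Gamma_2$ by Theorem~\ref{thm.embed}(i).

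The polynomials $\phi_1,\dots,\phi_k$ are linearly independent and have constant sum. So $\sum_at_a\phi_a(U)$ has variance zero only if all $t_a$ are equal. By equivalence of norms, its variance is at least $C^{-1}\max_{a,a'}(t_a-t_{a'})^2$. Together with~\eqref{eq.g} and Lemma~\ref{lem.cancel}, this gives
\begin{equation}\label{eq.varlow}
\Gamma_2\le2\sum_u(w_1(u)-w_k(u))^2+2\sum_uw_k(u)^2\le C\sum_u\|g_u\|^2\le C\sigma^2 .
\end{equation}

A chain that contains a node of depth less than $h$ has its top at such a depth. So $\sum_{d(v)<h}W(v)\le khw(\rho)$ by Lemma~\ref{lem.inject}. Apply Lemma~\ref{lem.hoef} with no conditioning, split its sum at depth $h$, and use~\eqref{eq.W}. We get
\[
\sigma^2-\sum_u\|g_u\|^2\le Chw(\rho)^2+C\Gamma_2/h .
\]
For $h=\lceil\Lambda^{1/2}\rceil$ this is at most $C\Gamma_2\Lambda^{-1/2}$. With~\eqref{eq.varlow}, this proves~(i).

\smallskip
(ii) Apply (a) to each term of~\eqref{eq.expand}, with $G$ the intersection graph of the tuple. There are $r^{r-2}$ trees on $\{1,\dots,r\}$, and $w(u)\le w(\rho)$. So Theorem~\ref{thm.embed}(i) gives
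\[
|\kk_r(R)|\le(2kr)^{r-1}\Gamma_r\le r!\,(2ek)^r\,\Gamma_2\,w(\rho)^{r-2}.
\]
By~\eqref{eq.varlow} there is $C_0\ge1$, depending only on $k$, such that for all $r\ge3$
\[
|\kk_r(R^*)|\le r!\,C_0^r\Lambda^{-(r-2)/2}\le r!\,(C_0^3\Lambda^{-1/2})^{r-2}.
\]
Now apply (b).

\smallskip
(iii) Sufficiency follows from (ii). For necessity, suppose that $R^*(T_n)$ converges to $\mathcal N$ along a subsequence on which $\Lambda(T_n)$ is bounded. We pass to further subsequences without comment. In $T_n$ put
\[
X_{n,h}=\E[R^*\mid U_v:d(v)<h],\qquad X'_{n,h}=\frac1\sigma\sum_{d(u)\ge h}g_u(U_u),\qquad
\gamma_{n,i}=\frac1{\sigma^2}\sum_{d(v)=i}W(v)^2 .
\]
The variables $X_{n,h}$ and $X'_{n,h}$ are independent and centred, with variances at most $1$. By~\eqref{eq.W} and~\eqref{eq.varlow}, $\sum_i\gamma_{n,i}\le C$. So Lemma~\ref{lem.hoef} gives $\|R^*-X_{n,h}-X'_{n,h}\|_2^2\le C/h$.

We may assume that $\gamma_{n,i}\to\gamma_i$ for each $i$, and then $\sum_i\gamma_i<\infty$. Choose $h_n\to\infty$ so slowly that $\sum_{i<h_n}|\gamma_{n,i}-\gamma_i|\to0$. We may also assume that $(X_{n,h_n},X'_{n,h_n})$ converges in distribution to a pair $(X,X')$. These two are independent and their sum is standard normal. By Cram\'er's decomposition theorem, $X$ is normal or constant.

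Fix $m$. Only chains with top at depth less than $m$ contribute to $X_{n,m}$. So $|X_{n,m}|\le mw(\rho)/\sigma\le Cm$ by Lemma~\ref{lem.inject} and~\eqref{eq.varlow}. Revealing one more label $U_v$ changes the conditional expectation of $R^*$ by at most $W(v)/\sigma$. The Azuma--Hoeffding bound therefore gives
\begin{equation}\label{eq.mgf}
\limsup_n\E e^{tX_{n,h_n}}\le\exp\Big(Cm|t|+\frac{t^2}2\sum_{i\ge m}\gamma_i\Big).
\end{equation}
As $m$ is arbitrary, $\ln\E e^{tX}=o(t^2)$ as $t\to\infty$. So $X$ is constant. By~\eqref{eq.mgf} the variables $X_{n,h_n}^2$ are uniformly integrable, and hence $\Var X_{n,h_n}\to0$. But
\[
\Var X_{n,h_n}\ge\Var X_{n,1}=D_{\alpha,2}\,w(\rho)^2/\sigma^2\ge\frac1{C\Lambda(T_n)},
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.gw}]
List the nodes as $v_0,\dots,v_{n-1}$ in depth-first order. The process $n^{-1/2}d(v_{\lfloor nt\rfloor})$ converges in distribution to $\mathbf h$ in the uniform norm~\cite{Ald,Duq}. By Skorokhod's representation we may assume that it converges almost surely. For $l\le l'$, the number $c(v_l,v_{l'})$ is within $1$ of $\min_{l\le m\le l'}d(v_m)$. For $i<k$,
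\[
w_i(u)=\sum_{y>u}\binom{d(u)}{i-1}\binom{d(y)-d(u)-1}{k-1-i}.
\]
So $\sum_uw_i(u)w_j(u)$ is a sum over pairs $y,y'$ and over the depth of a common proper ancestor $u$. After scaling it is a Riemann sum, and almost surely
\[
n^{-k-1/2}\sum_uw_i(u)w_j(u)\to I_{ij}\qquad(i,j<k).
\]
The height is $O(\sqrt n)$, so $\sum_uw_k(u)^2=O(n^k)$ and $w(\rho)^2=O(n^k)$. Since $I_{11}>0$, we get $\Lambda(T_n)\to\infty$. Theorem~\ref{thm.clt}(i) now shows that $n^{-k-1/2}\Var(R\mid T_n)\to\eta_\alpha\ge I_{11}/C$. Apply Theorem~\ref{thm.clt}(ii) conditionally on $T_n$.
\end{proof}

\section{Limit laws for split trees}

We use the decomposition~\eqref{eq.M} conditionally on $T_n$. For $i<k$ we have
\[
w_i(x)\le C(|x|+1)^{i-1}\sum_{z\ge x}(|z|+1)^{k-1-i},
\]
while $w_k(x)\le C|x|^{k-1}$. So Lemmas~\ref{lem.theta} and~\ref{lem.square} give, for $p\ge2$,
\begin{equation}\label{eq.wi}
\Big\|\Big(\sum_{|x|\ge h}w_i(x)^2\Big)^{1/2}\Big\|_p\le C\theta^{h/(2p)}a_{n,i}\quad(i<k),\qquad
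\Big\|\Big(\sum_xw_k(x)^2\Big)^{1/2}\Big\|_p\le C\sqrt n\,\lambda^{k-1}.
\end{equation}
Note that $a_{n,i+1}\le Ca_{n,i}/\lambda$ and $\sqrt n\,\lambda^{k-1}\le Ca_{n,k-1}/\lambda$. Recall also that a sequence which is bounded in every $L^p$ and converges in probability converges in every $L^p$.

\begin{proof}[Proof of Theorem~\ref{thm.split}(i) and (ii)]
Fix a node $u$, one of its first $s_0$ slots $x$, and $j<k$. By the law of large numbers, $n_u/n\to P_u$ in probability. If $u$ is internal, then
\[
N_{k-j}(x)=s_0^{k-1-j}\sum_{z>x}\binom{|z|-|u|-1}{k-1-j},
\]
and otherwise we set $N_{k-j}(x)=0$. By Lemma~\ref{lem.depth}, replacing every binomial coefficient by $\lambda^{k-1-j}/(k-1-j)!$ changes this sum by $o(a_{n,j})$ in $L^1$. The number of its terms is $n_u+O(1)$. Hence
\begin{equation}\label{eq.local}
N_{k-j}(x)/a_{n,j}\to P_u\quad\text{in probability.}
\end{equation}

Let $f$ have order $j$. By Lemma~\ref{lem.order}, $M_i=0$ for $i<j$. By Lemma~\ref{lem.mart} and~\eqref{eq.wi}, $\|M_i\|_p\le Ca_{n,j}/\lambda$ for $i>j$. It remains to treat $M_j$, to which only balls in internal nodes contribute. Let $M_j^{<h}$ and $Y_f^{<h}$ be the parts of $M_j$ and $Y_f$ with $|x_j|<h$. These are finite sums, and~\eqref{eq.local} gives $M_j^{<h}/a_{n,j}\to Y_f^{<h}$ in probability, hence in every $L^p$. By Lemma~\ref{lem.mart} and~\eqref{eq.wi},
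\[
\|M_j-M_j^{<h}\|_p\le C\theta^{h/(2p)}a_{n,j}
\]
uniformly in $n$. It follows that $Y_f^{<h}$ is Cauchy in $L^p$ and that $M_j/a_{n,j}\to Y_f$.

To see that $\Var Y_f>0$, take a slot $x$ at depth $j-1$ with $\pr(P_x>0)>0$. The terms of $Y_f$ with $x_j=x$ form a martingale difference, orthogonal to the rest. By Lemma~\ref{lem.order}, $G_j$ has a constant non-zero sign on some product of intervals $B_1\times\dots\times B_j$. With positive probability $P_x>0$ and, for every $i\le j$, all labels at depth $i-1$ lie in $B_i$. The martingale difference is then non-zero. This proves~(ii).

For (i), note that $w=N_{k-1}$ and $\sum_{|x|\ge h}w(x)^r\le(\sum_{|x|\ge h}w(x)^2)^{r/2}$. So the same truncation gives
\begin{equation}\label{eq.gammalim}
\Gamma_r/a_{n,1}^r\to s_0\sum_uP_u^r\quad\text{in every }L^p .
\end{equation}
As before, $\U_r^k=\sum_xZ(x)^r$ with $Z(x)=\sum_{z\ge x}\binom{d(z)}{k-2}$. If $k=2$, then $Z-w=1$. Let $k\ge3$ and $z>x$. A set of $k-2$ balls above $z$ forms a chain with top $x$ and bottom $z$, unless it contains a ball of depth at most $|x|$ or two balls from one node. Hence
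\[
0\le Z(x)-w(x)\le C(|x|+1)\sum_{z\ge x}(|z|+1)^{k-3}.
\]
In either case, using Lemma~\ref{lem.square}, the $L^p$ norms of $(\sum_x Z^2)^{1/2}$ and $(\sum_x(Z-w)^2)^{1/2}$ are at most $Ca_{n,1}$ and $Ca_{n,1}/\lambda$. Since
\[
0\le\U_r^k-\Gamma_r\le r\Big(\sum_xZ(x)^2\Big)^{(r-1)/2}\Big(\sum_x(Z(x)-w(x))^2\Big)^{1/2},
\]
we get $\|\U_r^k-\Gamma_r\|_p\le Ca_{n,1}^r/\lambda$. With~\eqref{eq.gammalim} this proves the first claim of~(i).

Given $T_n$, the variable $M_1=\sum_xw(x)G_1(U_x)$ is a sum of independent terms, so its $r$-th cumulant is $D_{f,r}\Gamma_r$. Put $Q=(\sum_{i\ge2}\sum_xw_i(x)^2)^{1/2}$. Multilinearity, H\"older's inequality and Lemma~\ref{lem.mart} give
\[
\big|\kk_r(R(f,T_n)\mid T_n)-D_{f,r}\Gamma_r\big|\le CQ\big(\Gamma_2^{1/2}+Q\big)^{r-1}.
\]
By~\eqref{eq.wi} the right side has $L^p$ norm at most $Ca_{n,1}^r/\lambda$, which proves the second claim.
\end{proof}

For part (iii) we must also follow the fluctuations of the tree. Put $\Psi_n=\sum_x|x|$ and $\Theta_n=\sum_x(|x|-\lambda)^2$. We use two known facts about the path length $\Psi_n$. First, Broutin and Holmgren~\cite[Theorem~3.1]{BH} proved that
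\begin{equation}\label{eq.BH}
\psi(n):=\E\Psi_n=\mu^{-1}n\ln n+n\varpi(\ln n)+o(n).
\end{equation}
Here $\varpi$ is continuous, and is either constant or periodic with a period of which every finite $\ln V_i$ is almost surely an integer multiple. Second, the moment generating function of $(\Psi_n-\psi(n))/n$ converges near the origin~\cite[Theorem~1.12]{CHJJS}, so this sequence is bounded in every $L^p$. The first half of the next lemma is the limit theorem of~\cite{BH}, placed in our coupling.

\begin{lem}\label{lem.path}
In every $L^p$ we have $(\Psi_n-\E\Psi_n)/n\to\Psi$ and $(\Theta_n-\E \Theta_n)/(n\lambda)\to0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.depth} and Jensen's inequality, the second sequence is also bounded in every $L^p$. So convergence in probability suffices. Fix $h$, and let $\mathcal F_h$ be generated by the $\mathcal V_u$ with $|u|<h$ and the $n_u$ with $|u|\le h$. Given $\mathcal F_h$, the subtrees at depth $h$ are independent split trees. They contain all but $O_h(1)$ balls.

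By Lemma~\ref{lem.theta}, $\E\Var(\Psi_n\mid\mathcal F_h)\le C\theta^hn^2$. Also $\E[\Psi_n\mid\mathcal F_h]=hn+\sum_{|u|=h}\psi(n_u)+O_h(1)$. When $P_u>0$ we have $\varpi(\ln n+\ln P_u)=\varpi(\ln n)$. So~\eqref{eq.BH} and the uniform continuity of $\varpi$ give, in probability,
\[
\frac{\E[\Psi_n\mid\mathcal F_h]-\psi(n)}n\to h+\frac1\mu\sum_{|u|=h}P_u\ln P_u
=\sum_{|u|<h}P_u\Big(1+\frac1\mu\sum_iV_{u,i}\ln V_{u,i}\Big).
\]
The terms of the last sum are orthogonal, and $\E\sum_{|u|=h}P_u^2\le\theta^h$. So it converges to $\Psi$ in $L^2$ as $h\to\infty$. This proves the first claim.

For the second, let
\[
\Theta'_n=\sum_{|u|=h}\ \sum_{x\text{ in }T_u}\big(|x|-h-\mu^{-1}\ln n_u\big)^2 .
\]
We have $\sum_{|u|=h}n_u(h-\mu^{-1}\ln(n/n_u))^2=O_h(n)$, because $z\ln^2z$ is bounded on $[0,1]$. The Cauchy--Schwarz inequality and Lemma~\ref{lem.depth} then give $\|\Theta_n-\Theta'_n\|_2=O_h(n\sqrt\lambda)$. Given $\mathcal F_h$, the variable $\Theta'_n$ is a sum of independent copies of the $\Theta_{n_u}$. By Lemma~\ref{lem.depth},
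\[
\E[\Theta'_n\mid\mathcal F_h]=\zeta n\lambda+o(n\lambda),\qquad
\E\Var(\Theta'_n\mid\mathcal F_h)\le C\lambda^2\,\E\sum_{|u|=h}n_u^2\le C\theta^hn^2\lambda^2,
\]
where the $o(n\lambda)$ is uniform in the $n_u$. Letting $n\to\infty$ and then $h\to\infty$ shows that $\Theta_n/(n\lambda)\to\zeta$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.split}(iii)]
With the polynomial $q(t)=\binom t{k-1}$ we have
\[
\E[R(\alpha,T_n)\mid T_n]=\frac{s_0^{k-1}}{k!}\sum_xq(|x|).
\]
Expand $q$ about $\lambda$. By Lemma~\ref{lem.depth}, a term of degree $i\ge3$ contributes $O(n\lambda^{k-1-i/2})=o(a_{n,1})$ to the sum in $L^p$. Hence, up to such errors,
\[
\sum_xq(|x|)-\E\sum_xq(|x|)=q'(\lambda)(\Psi_n-\E\Psi_n)+\tfrac12q''(\lambda)(\Theta_n-\E \Theta_n).
\]
Here $q'(\lambda)\sim\lambda^{k-2}/(k-2)!$ and $q''(\lambda)=O(\lambda^{k-3})$. Lemma~\ref{lem.path} therefore gives
\[
\frac{\E[R(\alpha,T_n)\mid T_n]-\E R(\alpha,T_n)}{a_{n,1}}\to\frac{s_0}{k!}\Psi
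\]
in every $L^p$. Adding the limit in part~(ii), with $j=1$, completes the proof.
\end{proof}

\end{document}
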